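\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\id}{\mathrm{id}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathfrak A}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\un}[1]{\underline{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the Vey theorem\\ in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an analytic germ $\Psi=(\Psi^1,\Psi^2,\dots)$ of a Hilbert
space of complex sequences such that the functions $|\Psi^j|^2$ Poisson
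commute and $\Psi-\id$ is $\kappa$-smoothing in the sense of majorants.
Kuksin and Perelman proved that $\Psi$ can be replaced by a symplectic
germ of the same class with the same invariant tori. We give a short
proof of their theorem. The symplectic germ is written down explicitly:
each component $\Psi^j$ is multiplied by a scalar factor, and all the
factors are estimated by the diagonal of the Hessian of one majorant
function. Neither Moser's path method nor a Newton scheme is used.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}\label{s0}

Let $H_1,\dots,H_n$ be commuting analytic functions near the origin of
the symplectic space $\R^{2n}$, having there a common non-degenerate
critical point of elliptic type. By a theorem of J.~Vey \cite{V78}, in
suitable analytic symplectic coordinates $z_1,\dots,z_n\in\C$ they depend
only on $|z_1|^2,\dots,|z_n|^2$. Smooth versions of this result are due
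to Eliasson \cite{E90} and to Dufour and Molino \cite{DM88}, and its
analytic form was extended by Ito \cite{I89} and Zung \cite{Z05}.

Kuksin and Perelman \cite{KP10} found a version for infinitely many
degrees of freedom. It is set in a scale of weighted $l_2$-spaces $h^m$
and involves a class $\A_{m,\kappa}$ of analytic germs $F=O(u^2)$.
Roughly, $F$ is in this class if the Cauchy majorants of $F$ and of
$dF(u)^*$ act from $h^m$ to $h^{m+\kappa}$.

\begin{theorem}[Kuksin--Perelman]\label{tA}
Let $\Psi-\id\in\A_{m,\kappa}$, where $m,\kappa\ge0$, and let the
functions $\frac12|\Psi^j|^2$, $j\ge1$, commute. Then there is a
symplectic germ $\Psi^+$ with $\Psi^+-\id\in\A_{m,\kappa}$ such that the
functions $\frac12|\Psi^{+j}|^2$ commute and have the same joint level
sets as the functions $\frac12|\Psi^j|^2$. The latter are analytic
functions of the former.
\end{theorem}

In \cite{KP10} this theorem is combined with a separate study of the Lax
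operator, which we do not revisit, to construct Birkhoff coordinates for
KdV that differ from the weighted Fourier transform by a 1-smoothing map.

We know of two approaches to Theorem~\ref{tA}. The original one follows
\cite{E90}. It applies Moser's path method twice, first to the average of
the symplectic form over the infinite-dimensional torus and then to the
remainder. To do so it develops a calculus for $\A_{m,\kappa}$, covering
compositions, inverses, flows and pull-backs of forms. The quantitative
version of Bambusi and Maspero \cite{BM16} and the tame version of
Maspero \cite{M18} follow the same plan. The second approach, due to
Bambusi and Stolovitch \cite{BS20}, obtains the Birkhoff coordinates from
a general normal form theorem for commuting vector fields, proved by a
Newton scheme.

The purpose of this paper is to prove Theorem~\ref{tA} by a direct
computation. The idea is most easily seen in the polar coordinates
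$\Psi^j=v_j=\sqrt{2I_j}\,e^{i\theta_j}$. The tori $\{I={\rm const}\}$ are
isotropic, so up to an exact form the Liouville form is
$$
\sum J_j(I)\,d\theta_j+\sum b_j\,dI_j,\qquad J_j=(1+a_j(I))I_j .
$$
We rewrite the second sum as $-\sum c_j\,dJ_j$, which is a linear problem
for the functions $c_j$. The symplectic form becomes
$\sum dJ_j\wedge d(\theta_j+c_j)$, and we take
\begin{equation}\label{formula}
\Psi^{+j}=\sqrt{1+a_j}\;e^{ic_j}\,v_j .
\end{equation}
What has to be proved is that $a_j$ and $c_j$ are regular where the polar
coordinates are not, and that they are of order $j^{-\kappa}$. We show
that the nonlinear part of the Liouville form is majorised by the
differential of a single function $K$ whose gradient is
$\kappa$-smoothing. Division by $v_j$ costs no more than one further
derivative of the majorant. So everything is controlled by the diagonal
entries $\p_j^2K$ of the Hessian, and the diagonal entries of a
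$\kappa$-smoothing operator are $O(j^{-\kappa})$.

The geometry behind \eqref{formula} is the classical construction of
action-angle variables \cite{A89}. The Birkhoff coordinates for KdV in
\cite{KaP} are also of this shape, with factors computed from the
spectral curve. Recently Baroni, Massetti and Procesi \cite{BMP26}
extended the classical construction to weighted $l_\infty$-spaces, on
domains where no coordinate vanishes. Two short arguments below, Lemmas
\ref{l.adj} and \ref{l.iso}, come from \cite{KP10} and are proved again
here. Solving the cohomological equation monomial by monomial is
standard. It is done so in \cite{BS20}, where the assumption on $dF(u)^*$
is also used to sum majorants over $j$. Our contribution is the estimate
by $\p_j^2K$, which makes \eqref{formula} work in a full neighbourhood of
the origin and in the class $\A_{m,\kappa}$.

The exact statement is given in Section~\ref{s1}. Section~\ref{s2}
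contains two lemmas on majorants, and Section~\ref{s3} the proof. Apart
from elementary calculus in Banach spaces, we use only the analytic
inverse function theorem.

\section{The main theorem}\label{s1}

We keep the setting of \cite{KP10}. Let $h^m$ be the real Hilbert space
of complex sequences $u=(u_1,u_2,\dots)$ with
$\|u\|_m^2=\sum j^{2m}|u_j|^2<\infty$, and $h^m_R$ its subspace of real
sequences. We write $1_j$ for the $j$-th basis vector and
$|u|=(|u_1|,|u_2|,\dots)$. Gradients and adjoints refer to the pairing
$\langle u,w\rangle=\Re\sum u_j\bar w_j$, and $W(u)du$ denotes the
one-form $\xi\mapsto\langle W(u),\xi\rangle$. For $m\ge0$ the space $h^m$
carries the symplectic form $\om_0(\xi,\eta)=\langle i\xi,\eta\rangle$.
We have
$$
\om_0=d\alpha_0,\qquad \alpha_0=\tfrac12(iu)du=\sum\lambda_j,\qquad
\lambda_j=\tfrac12\Im(\bar u_j\,du_j).
$$
Functions $H_1,H_2$ {\it commute} if
$\langle i\nabla H_1,\nabla H_2\rangle=0$.

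All germs are germs at the origin. The {\it majorant} of a formal power
series $f=\sum f^{pq}u^p\bar u^q$, where $p,q$ are finitely supported
multi-indices, is the series
$$
\un f(x)=\sum|f^{pq}|\,x^{p+q}
$$
in real variables $x=(x_1,x_2,\dots)$. For an analytic germ
$F=(F^1,F^2,\dots)$ the majorant is formed from the Taylor series of the
components. We denote by $F_N$ the homogeneous part of degree $N$, and
$F=O(u^l)$ means that $F_N=0$ for $N<l$.

\begin{definition}
An analytic germ $F:h^m\to h^n$, $F(0)=0$, is {\it normally analytic}
(n.a.) if $\un F$ is an analytic germ $h^m_R\to h^n_R$, that is, if
$\|\un F_N(x)\|_n\le CR^N\|x\|_m^N$ for some $C,R$ and all $N$.
\end{definition}

\begin{definition}
Let $m,\kappa\ge0$. The class $\A_{m,\kappa}$ consists of the n.a.\ germs
$F:h^m\to h^{m+\kappa}$, $F=O(u^2)$, for which the majorant of the map
$(u,w)\mapsto dF(u)^*w$ is $(x,y)\mapsto\Phi(x)y$ with an analytic germ
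$\Phi:h^m_R\to\LL(h^m_R,h^{m+\kappa}_R)$.
\end{definition}

Put $I_j(v)=\frac12|v_j|^2$ and $I=(I_1,I_2,\dots)$. The map $I$ sends
$h^m$ to the complex Banach space $\ell$ of sequences with the norm
$\|I\|=\sum j^{2m}|I_j|$.

\begin{theorem}\label{t1}
Let $m,\kappa\ge0$, and let $\Psi:h^m\to h^m$ be an analytic germ such that
\begin{itemize}
\item[i)] $\Psi-\id\in\A_{m,\kappa}$ (in particular, $d\Psi(0)=\id$);
\item[ii)] the functions $I_j\circ\Psi$, $j\ge1$, commute pairwise.
\end{itemize}
Then there is a germ $\Psi^+:h^m\to h^m$ which satisfies i) and ii) with
the same $m,\kappa$ and has the following properties:
\begin{itemize}
\item[a)] $I\circ\Psi^+=J\circ I\circ\Psi$, where $J:\ell\to\ell$ is a
germ of an analytic diffeomorphism. Hence near the origin $I\circ\Psi$
and $I\circ\Psi^+$ have the same level sets, and each is an analytic
function of the other;
\item[b)] $(\Psi^+)^*\om_0=\om_0$.
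\end{itemize}
\end{theorem}

This is Theorem~1.1 of \cite{KP10} together with Remark~2 to it.
\smallskip

\noindent{\it Remarks.} 1) The proof also gives the componentwise estimate
$$
|\Psi^{+j}(u)-\Psi^j(u)|\le Cj^{-\kappa}\|u\|_m\,|\Psi^j(u)|,
$$
see \eqref{mu}. So $\|\Psi^+(u)-\Psi(u)\|_{s+\kappa}\le
C\|u\|_m\|\Psi(u)\|_s$ for every $s$, with a constant and a neighbourhood
in $h^m$ that do not depend on $s$.

2) The formulas for the Taylor coefficients of $\Psi^+$ do not involve
$m$ or $\kappa$. So if $\Psi$ meets the assumptions for several values of
$m$, the resulting germs agree.

3) If $(\Psi^{-1})^*\om_0-\om_0=O(v^k)$, then one can arrange that
$\|\Psi^+(u)-\Psi(u)\|_{m+\kappa}\le C\|u\|_m^{k+1}$; see the end of
Section~\ref{s3}. Remarks 2 and 3 recover the supplements to the theorem
that \cite{KP10} uses for KdV.

\section{Properties of majorants}\label{s2}

Let $P(x)$ be a series with non-negative coefficients. We write
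$f\prec P$ if each coefficient of $\un f$ is at most the corresponding
coefficient of $P$. The same sign is used when $f$ is itself a series in
$x$, and entrywise for vectors and matrices. We set $\p_j=\p/\p x_j$.
Three elementary rules will be used.
\smallskip

(M1) By the triangle inequality, the relation $\prec$ is preserved by
sums, products and substitution of series without constant terms,
provided that the resulting majorant has finite coefficients. If
$f\prec P$, then also $\bar f,\ \Re f,\ \Im f\prec P$.

(M2) Let $F$ be a vector of formal series without constant terms, and let
$\|\un F(x)\|_n\le C$ for $x\ge0$, $\|x\|_m\le r$. By positivity and
homogeneity,
$$
\|F_N(u)\|_n\le\|\un F_N(|u|)\|_n\le Cr^{-N}\|u\|_m^N,
$$
so $F$ is a n.a.\ germ $h^m\to h^n$. This applies if $F\prec P$ for an
analytic germ $P:h^m_R\to h^n_R$ (bound $\un F(x)$ by $P(x)$ for finitely
supported $x\ge0$, and use monotone convergence). The same reasoning
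applies to matrices of series and the operator norm.

(M3) For an analytic germ $F$ we have
$$
(dF(u)w)_j=\sum_k\Big(\frac{\p F^j}{\p u_k}w_k+
\frac{\p F^j}{\p\bar u_k}\bar w_k\Big),\quad
(dF(u)^*w)_k=\sum_j\Big(\overline{\frac{\p F^j}{\p u_k}}\,w_j+
\frac{\p F^j}{\p\bar u_k}\bar w_j\Big).
$$
So the majorants of these maps are $d\un F(x)y$ and $d\un F(x)^ty$, where
$t$ denotes the transposed matrix. In particular, $\Phi=(d\un F)^t$ in
the definition of $\A_{m,\kappa}$, and $\Phi(0)=0$.

\begin{lemma}\label{l.K}
Let $F\in\A_{m,\kappa}$ and $G=(\id+F)^{-1}$. Then there are a n.a.\ germ
$W:h^m\to h^{m+\kappa}$ and an analytic germ $K:h^m_R\to\R$, $K=O(x^3)$,
with non-negative coefficients, such that
\begin{equation}\label{W}
G^*\om_0=d\big(\alpha_0+W(v)dv\big),\qquad 2W\prec\nabla K,
\end{equation}
and for all small $x\ge0$
\begin{equation}\label{diag}
\p_j^2K(x)\le Cj^{-\kappa}\|x\|_m,\qquad j\ge1 .
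\end{equation}
\end{lemma}

\begin{proof}
By the inverse function theorem, $G$ and $\Gamma=(\id-\un F)^{-1}$ are
analytic germs of $h^m$ and $h^m_R$. They satisfy
$$
G=\id-F\circ G,\qquad \Gamma=\id+\un F\circ\Gamma .
$$
Since $F=O(u^2)$, these relations express the terms of any degree through
those of lower degree, and induction gives $G\prec\Gamma$. Put
$$
2W(v)=dG(v)^*\big(iG(v)\big)-iv,\qquad
K(x)=\tfrac12\|\Gamma(x)\|_0^2-\tfrac12\|x\|_0^2 .
$$
Then $G^*\alpha_0=\alpha_0+W(v)dv$, and $K=O(x^3)$ has non-negative
coefficients. By (M1) and (M3),
$dG^*(iG)\prec d\Gamma^t\,\Gamma=x+\nabla K$. Removing the linear terms
we get $2W\prec\nabla K$.

Next, $d\Gamma=(\id-d\un F(\Gamma))^{-1}$, so
$d\Gamma^t=\sum_{n\ge0}\Phi(\Gamma)^n$ on $h^m_R$, and
$$
\nabla K=\un F(\Gamma)+\sum_{n\ge1}\Phi(\Gamma)^n\,\Gamma .
$$
This is an analytic germ $h^m_R\to h^{m+\kappa}_R$ of order $O(x^2)$. So
$W$ is n.a.\ by (M2), and the differential $d\nabla K(x)$ has norm at most
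$C\|x\|_m$ in $\LL(h^m_R,h^{m+\kappa}_R)$. Therefore
$$
j^{m+\kappa}\,\p_j^2K(x)\le\|d\nabla K(x)1_j\|_{m+\kappa}
\le C\|x\|_m\,j^m,
$$
which is \eqref{diag}.
\end{proof}

\begin{lemma}\label{l.adj}
Let $F:h^m\to h^{m+\kappa}$, $F=O(u^2)$, be a n.a.\ germ such that
$\id+F$ is symplectic. Then $\id+F$ satisfies i) and ii).
\end{lemma}

\begin{proof}
The operator $S=\id+dF(u)$ is invertible in $h^m$ and $S^*iS=i$. Hence
$S^*=iS^{-1}i^{-1}$ on $h^m$, and by (M1), (M3)
$$
dF(u)^*w=i\sum_{n\ge1}\big(-dF(u)\big)^n\,i^{-1}w\ \prec\
\sum_{n\ge1}\big(d\un F(x)\big)^ny .
$$
Since $\sum_{n\ge1}(d\un F)^n$ is an analytic germ
$h^m_R\to\LL(h^m_R,h^{m+\kappa}_R)$, (M2) gives i). Also $SiS^*=i$. With
$v=u+F(u)$, the gradient of $I_j\circ(\id+F)$ is $S^*(v_j1_j)$, and
$\langle iS^*(v_j1_j),S^*(v_k1_k)\rangle=\langle iv_j1_j,v_k1_k\rangle=0$.
This is ii).
\end{proof}

\section{Proof of the main theorem}\label{s3}

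Let $G=\Psi^{-1}$ and $\om_1=G^*\om_0$, and take $W$ and $K$ from
Lemma~\ref{l.K}. We work in the variables $v=\Psi(u)$ and look for
$\Psi^+$ in the form $\Theta\circ\Psi$, where $\Theta^*\om_0=\om_1$. Let
$\chi_j(v)=iv_j1_j$ be the vector field that rotates the $j$-th
coordinate.
\medskip

\noindent{\bf Step 1.} We first simplify the form $W(v)dv$. Assumption
ii) enters only through the following lemma.

\begin{lemma}\label{l.iso}
$\om_1(\chi_j,\chi_k)=0$ for all $j,k$.
\end{lemma}

\begin{proof}
By density we may consider a small $v=\Psi(u)$ with no zero coordinate.
Put $D=d\Psi(u)$. By i), both $D$ and $D^*$ are close to the identity in
$\LL(h^m,h^m)$. Let $\Sigma\subset h^m$ be the closed real span of the
vectors $v_j1_j$. Since $\nabla(I_j\circ\Psi)=D^*(v_j1_j)$, assumption
ii) says that
\begin{equation}\label{inv}
\langle iD^*\xi,D^*\eta\rangle=0\qquad\forall\,\xi,\eta\in\Sigma .
\end{equation}
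So $DiD^*\Sigma$ is orthogonal to $\Sigma$, that is, it lies in
$i\Sigma$. The operator $i^{-1}DiD^*$ thus maps $\Sigma$ into itself, and
it is onto since it is close to the identity. Hence $\chi_j=DiD^*\xi_j$
with some $\xi_j\in\Sigma$, and
$\om_1(\chi_j,\chi_k)=\om_0(iD^*\xi_j,iD^*\xi_k)=0$ by \eqref{inv}.
\end{proof}

Put $Q(x)=K(2x)$. A series $f$ is called real if $\bar f=f$.

\begin{lemma}\label{l.dec}
There are real series $f(v)\prec Q$, $b_j(v)$ and $a_j=a_j(I(v))$ such that
\begin{equation}\label{dec}
W(v)dv=df+\sum_j\big(a_j\lambda_j+b_j\,dI_j\big).
\end{equation}
With $A_j=a_jI_j$, they satisfy, for every $k$,
\begin{equation}\label{est}
a_k\prec\p_k^2Q,\qquad b_k\prec\p_k^2Q,\qquad
\sum_j\un{\p A_j/\p I_k}\prec\p_k^2Q .
\end{equation}
Here all majorants are taken in the variables $v,\bar v$.
\end{lemma}

\begin{proof}
Consider the real series $g_j=\langle W,\chi_j\rangle=\Im(W_j\bar v_j)$.
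The fields $\chi_j$ commute, and the form $d(Wdv)=\om_1-\om_0$ vanishes on
any two of them. So $\chi_jg_k=\chi_kg_j$. As $\chi_j$ multiplies the
monomial $v^p\bar v^q$ by $i(p_j-q_j)$, this means that
$$
(p_j-q_j)\,g_k^{pq}=(p_k-q_k)\,g_j^{pq}.
$$
For $p\ne q$ put $f^{pq}=g_j^{pq}/\big(i(p_j-q_j)\big)$, where $j$ is any
index with $p_j\ne q_j$, and put $f^{pp}=0$. Then $f$ is real and
$$
g_j=\chi_jf+A_j,\qquad A_j:=\sum_pg_j^{pp}\,v^p\bar v^p .
$$
Every monomial of $g_j$ contains $v_j$ or $\bar v_j$, so $A_j$ is a series
in $I$ divisible by $I_j$.

Let $Y=W-\nabla f$, that is, $Y_j=W_j-2\,\p f/\p\bar v_j$. Then
$\langle Y,\chi_j\rangle=A_j$, or
$$
Y_j\bar v_j-\bar Y_jv_j=2iA_j .
$$
Hence $v_j$ divides $Y_j\bar v_j$, and so it divides $Y_j$. Write
$$
2Y_j=(2b_j+ia_j)\,v_j
$$
with real series $a_j,b_j$. Then $A_j=a_jI_j$, so $a_j$ is a series in
$I$, and $Ydv=\sum(a_j\lambda_j+b_jdI_j)$. This proves \eqref{dec}.

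For the estimates let $E=\sum x_j\p_j$. By \eqref{W},
$2g_j\prec x_j\p_jK$. We divided only by non-zero integers, so
$|f^{pq}|\le\sum_j|g_j^{pq}|$. Therefore
$$
2f\prec EK,\qquad 2\sum_j\un{A_j}\prec EK .
$$
Moreover $K+2EK\prec Q$, because $1+2N\le2^N$ for $N\ge3$. Thus
$f\prec Q$ and, as $v_k\,\p A_j/\p I_k=2\,\p A_j/\p\bar v_k$,
$$
v_k(2b_k+ia_k)=2Y_k\prec\p_kQ,\qquad
x_k\sum_j\un{\p A_j/\p I_k}\prec\p_kQ .
$$
Finally, if $x_k\un\varphi\prec P$, then
$\varphi\prec\p_k(x_k\un\varphi)\prec\p_kP$. This gives \eqref{est}.
\end{proof}

\noindent{\bf Step 2.} Now we define $\Theta$. By \eqref{diag} there are
$C,r>0$ such that for $x\ge0$, $\|x\|_m\le r$, we have $Q(x)<\infty$ and
\begin{equation}\label{eps}
\p_k^2Q(x)\le\e k^{-\kappa}\quad\forall\,k,\qquad
\e:=C\|x\|_m\le\tfrac14 .
\end{equation}
Consider the linear system
\begin{equation}\label{lin}
c_k+\sum_jc_j\,\frac{\p A_j}{\p I_k}=-b_k,\qquad k\ge1 .
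\end{equation}
We solve it by the Neumann series $c=\sum_{n\ge1}c^{(n)}$, where
$c_k^{(1)}=-b_k$ and $c^{(n+1)}_k=-\sum_jc^{(n)}_j\,\p A_j/\p I_k$. By
\eqref{est} and \eqref{eps},
$$
\un{c_k^{(1)}}(x)\le\e k^{-\kappa},\qquad
\un{c_k^{(n+1)}}(x)\le\e k^{-\kappa}\sup_j\un{c_j^{(n)}}(x).
$$
Hence $\un{c_k^{(n)}}(x)\le\e^nk^{-\kappa}$. So all the sums converge
absolutely, and \eqref{lin} has a real solution with
$\un{c_k}(x)\le2\e k^{-\kappa}$. Put
$$
\Theta^k(v)=\sqrt{1+a_k}\;e^{ic_k}\,v_k=:(1+\mu_k(v))\,v_k .
$$
The Taylor coefficients of $(s,t)\mapsto\sqrt{1+s}\,e^{it}$ have modulus
at most one, and $\un{a_k}(x)$, $\un{c_k}(x)$ do not exceed
$\delta=2\e k^{-\kappa}\le\frac12$. Therefore
\begin{equation}\label{mu}
\un{\mu_k}(x)\le(1-\delta)^{-2}-1\le6\delta=12\,Ck^{-\kappa}\|x\|_m .
\end{equation}
It follows that $\|\un{\Theta-\id}(x)\|_{m+\kappa}\le12\,C\|x\|_m^2$. By
(M2), $\Theta-\id$ is a n.a.\ germ $h^m\to h^{m+\kappa}$ of order
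$O(v^2)$. We set $\Psi^+=\Theta\circ\Psi$. By (M1) and (M2) the germ
\begin{equation}\label{plus}
\Psi^+-\id=(\Psi-\id)+(\Theta-\id)\circ\Psi:\ h^m\to h^{m+\kappa}
\end{equation}
is n.a.\ as well, and it is $O(u^2)$.
\medskip

\noindent{\bf Step 3.} It remains to verify the assertions of the
theorem. Put $J_j(I)=I_j+A_j(I)$, so that
$\frac12|\Theta^j(v)|^2=J_j(I(v))$.

For b) we need $\Theta^*\om_0=\om_1$. Both forms are continuous, so it is
enough to compare their restrictions to the subspaces
$\C^n=\{v:v_j=0\ \forall j>n\}$, whose union is dense. All our series
converge in one ball of $h^m$. On $\C^n$ the quantities $\Theta^j$,
$\lambda_j$, $I_j$ and $A_j$ vanish for $j>n$, so the sums below are
finite. By \eqref{lin}, $\sum b_k\,dI_k=-\sum c_j\,dJ_j$, and \eqref{dec}
becomes
$$
\alpha_0+W(v)dv=df+\sum_j\big((1+a_j)\lambda_j-c_j\,dJ_j\big).
$$
On the other hand, since $a_j$ and $c_j$ are real,
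$$
\Theta^*\alpha_0=\sum_j\tfrac12\Im\big(\overline{\Theta^j}\,d\Theta^j\big)
=\sum_j\big((1+a_j)\lambda_j+J_j\,dc_j\big).
$$
These two one-forms differ by $d\big(\sum c_jJ_j-f\big)$. By \eqref{W}
their differentials are $\om_1$ and $\Theta^*\om_0$, and b) follows.

Properties i) and ii) for $\Psi^+$ now follow from \eqref{plus} and
Lemma~\ref{l.adj}.

For a), let $I\in\ell$, $\|I\|<r^2/2$, and $x_j=\sqrt{2|I_j|}$. The sum of
the moduli of the terms of $a_j(I)$ is
$\un{a_j}(x)\le C\sqrt{2\|I\|}$. So, as in (M2), $A(I)=(a_j(I)I_j)_{j\ge1}$
is an analytic germ $\ell\to\ell$, and
$\|A(I)\|\le\sqrt2\,C\|I\|^{3/2}$. Thus $dA(0)=0$, and $J=\id+A$ is a germ
of an analytic diffeomorphism of $\ell$. As $I\circ\Theta=J\circ I$, this
proves a), and with it Theorem~\ref{t1}. \qed
\medskip

\noindent{\it Remark.} Only the properties \eqref{W} of $W$ were used
above. If $\om_1-\om_0=O(v^k)$, then the forms $W_N(v)dv$ with $N\le k$,
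where $W_N$ is the homogeneous part of degree $N$, are closed. We may
delete them from $W$ without affecting \eqref{W}. Then $f=O(v^{k+2})$, the
series $a_j,b_j,c_j$ are $O(v^k)$, and the analytic germ
$\Theta-\id:h^m\to h^{m+\kappa}$ is $O(v^{k+1})$. This proves Remark~3 to
Theorem~\ref{t1}.

\end{document}
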